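\documentclass[11pt,leqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt,topsep=3pt}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{numpar}[1]{\par\medskip\noindent\refstepcounter{thm}%
  \textbf{\thethm\ #1}\ \ignorespaces}{\par\medskip}
\newcommand{\IZ}{\mathbb Z}\newcommand{\IQ}{\mathbb Q}
\newcommand{\IE}{\mathbb E}\newcommand{\IW}{\mathbb W}
\newcommand{\Dd}{\mathcal D}\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}\newcommand{\Qq}{\mathcal Q}
\newcommand{\dd}{\mathrm d}\newcommand{\HH}{\mathrm H}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\qdR}{q\text{-}\mathrm{dR}}
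\newcommand{\qOm}{q\text{-}\Omega}\newcommand{\qW}{q\text{-}\mathbb W}
\newcommand{\Ani}{\mathrm{AniAlg}}
\newcommand{\AniH}{\mathrm{AniAlg}^{q\text{-}\mathrm{Hdg}}}
\newcommand{\qpow}{[\![q-1]\!]}
\DeclareMathOperator{\Gl}{Glue}\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\fil}{fil}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator*{\colim}{colim}

\title{Habiro descent by gluing Adams twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner proved that the $q$-Hodge complex of a $q$-Hodge filtration lifts symmetric monoidally to the Habiro ring, and that modulo $q^m-1$ the lift is filtered by derived $q$-de Rham--Witt forms. We give a shorter and more elementary proof. The lift is a single equaliser of Adams twists of the $q$-Hodge complex, and the filtration comes from a single pullback. Its graded pieces do not depend on the $q$-Hodge filtration, so they can be computed on polynomial rings with Koszul complexes. No Nygaard filtrations, d\'ecalage functors or quasi-syntomic descent are needed.
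\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Habiro descent}

The $q$-de Rham complex of Bhatt and Scholze \cite{Sch,BS} lives over $\IZ\qpow$, on a formal neighbourhood of $q=1$. Scholze asked for a variant over the Habiro ring $\lim_m\IZ[q]^\wedge_{(q^m-1)}$, which sees all roots of unity, and Wagner \cite{Hab} found one. He considers the $\infty$-category $\AniH_A$ of animated algebras $R$ over a $\Lambda$-ring $A$ equipped with a \emph{$q$-Hodge filtration}, which is a filtration on the derived $q$-de Rham complex that deforms the Hodge filtration. Dividing its $n$th step by $(q-1)^n$ for all $n$ produces the \emph{$q$-Hodge complex} $H$. His main result is the following.

\begin{thm}[{\cite[Theorem 3.11]{Hab}}; see Theorem~\ref{thm:main}]\label{thm:intro}
Let $A$ be a perfectly covered $\Lambda$-ring.
\begin{enumerate}
\item The symmetric monoidal functor $H$ on $\AniH_A$ is the $(q-1)$-completion of a symmetric monoidal functor $\Hh$ to the Habiro-complete objects of $\Dd(A[q])$.
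\item For every $m\geq1$, the functor $\Hh/(q^m-1)$ has an exhaustive ascending filtration whose associated graded is $\Sigma^{-*}\qW_m\dR^*_{-/A}$, the shifted derived $q$-de Rham--Witt forms. The filtration and this identification are lax symmetric monoidal.
\end{enumerate}
\end{thm}

\begin{numpar}{Earlier work.}
The proof in \cite[\S\S3.3--3.6]{Hab} first builds a twisted $q$-de Rham complex for every $m$, using d\'ecalage and the Frobenius isogeny of prismatic cohomology. It then builds a twisted $q$-Hodge filtration by recursion on the $p$-adic valuations of $m$. Most of the labour lies in comparing the prismatic Nygaard filtration with a second Nygaard filtration on $q$-de Rham--Witt complexes, and rationally with the Hodge filtration. This takes quasi-syntomic descent, the Hodge--Tate comparison, Andr\'e's lemma and the structure theory of \cite[\S4]{qW}. For rings with a spherical lift, \cite{ku} gives another description by equivariant homotopy theory.
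\end{numpar}

\begin{numpar}{Question.}
\emph{Can the lift and its filtrations be written down directly from the given $q$-Hodge filtration?}
\end{numpar}

\subsection{A direct construction}

We show that they can. The argument has three steps.

\begin{numpar}{The lift.}
Stratify the roots of unity in $\operatorname{Spec}\IZ[q]$ by their exact order. The stratum of order $d$ is $\operatorname{Spec}\IZ[1/d,\zeta_d]$, and on its formal neighbourhood we put the Adams twist $\psi^{d*}H$. To glue along a stratification one needs only maps, not equivalences, and here their targets are rational. The universal property of the Hodge filtration in characteristic $0$ supplies these maps. This proves (a).
\end{numpar}

\begin{numpar}{The filtration.}
Write $\Ff_n$ for the steps of the $q$-Hodge filtration. Near $q=1$, the $n$th step of the filtration in (b) is
\[
\cofib\bigl([m]_q\colon\Ff_{n+1}\to\Ff_n\bigr)\times_{\qdR_{R/A}/[m]_q}Z_n(R),
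\]
where $Z_n$ is the animation of $\tau^{\leq n}(\qOm_{-/A}/[m]_q)$. The Adams twists of these pullbacks glue as before.
\end{numpar}

\begin{numpar}{The graded pieces.}
Polynomial rings have no functorial $q$-Hodge filtration, so $\Hh$ cannot be defined by animation. The graded pieces of our filtration, however, depend only on $R$ and preserve sifted colimits. For a polynomial ring they form a lattice in a product of rational de Rham complexes. We compute this lattice in coordinates and find that the $q$-de Rham--Witt forms give the same one.
\end{numpar}

\begin{numpar}{Inputs and scope.}
We import only the objects that occur in the statement: the $q$-de Rham complex with its defining properties (\ref{par:qdR}), and the $q$-de Rham--Witt complex with its generators and relations (\ref{par:qW}). Nothing from the proof in \cite{Hab} or from \cite[\S4]{qW} is used. We need $A$ only to be torsion free, and we do not need the $p$-adic axiom $(c_p)$ of \cite[Definition 3.2]{Hab}. Theorem~\ref{thm:intro} asserts the existence of a functor, and we do not compare ours with Wagner's in general.
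\end{numpar}

\begin{numpar}{Sources of the ideas.}
Gluing along Frobenius maps goes back to \cite{GSWZ}; see also \cite{GW}. Our gluing lemma is a form of the arithmetic fracture square and replaces \cite[\S2.1]{Hab}. The use of the ring $A[\beta,t]$ and the case $m=1$ of the filtration are from \cite[\S3.1]{Hab}, and the pullback above was suggested by the recursive one in \cite[\S3.5]{Hab}. Lemma~\ref{lem:univ} is a special case of results of Raksit \cite{Rak} and Antieau \cite[\S9]{Ant}. The map $\chi_p$ in \ref{par:frob} is the Hodge--Tate structure map of \cite[\S16]{BS}. The Koszul complex of \S\ref{sec:poly} appears in \cite[Example 3.12]{Hab}, following lectures of Scholze, and its relation to de Rham--Witt forms goes back to \cite[\S11]{BMS} and \cite[Theorem 4.27]{qW}. Our lattice is modelled on Deligne's integral forms \cite[I.2]{Ill}; compare \cite{LZ}.
\end{numpar}

\subsection{Organisation of this paper}

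Section~\ref{sec:glue} contains the gluing formalism. In \S\ref{sec:descent} we construct the lift and its filtrations, and in \S\ref{sec:poly} we identify the graded pieces.

\begin{numpar}{Notation and conventions.}\label{par:conv}
We fix a $\IZ$-torsion free $\Lambda$-ring $A$. Perfectly covered $\Lambda$-rings are torsion free, since they embed in perfect ones.
\begin{enumerate}
\item \textbf{Adams operations.} We extend $\psi^d$ to $A[q]$ by $q\mapsto q^d$, and write $\psi^{d*}$ and $\psi^d_*$ for base change and restriction. A \emph{$\psi^d$-semilinear} map $M\to N$ is a map $M\to\psi^d_*N$. We put $[k]_q=(q^k-1)/(q-1)$, $A_\IQ=A\otimes\IQ$ and $A[\zeta_d]=A[q]/\Phi_d$, where $\Phi_d$ is the $d$th cyclotomic polynomial.
\item \textbf{Derived categories.} Quotients, tensor products and completions are derived, and degrees are cohomological. For an element $f$ of a ring $S$, the complex $[S\xrightarrow{f}S]$ in degrees $0,1$ is dual to $S/f$. So a map from this complex to $N$ is the same as a point of $N/f$, namely the image of the generator in degree $0$.
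\item \textbf{Filtrations.} The weight $n$ part of a graded object $M$ is $M_n$, and completions are formed weightwise. Descending filtrations are graded $\IZ[t]$-modules with $t$ of weight $-1$. Ascending filtrations are graded $\IZ[\beta]$-modules with $\beta$ of weight $1$. The associated graded is the quotient by $t$ or by $\beta$.
\item \textbf{Monoidal structures.} The functors in \S\ref{sec:descent} are lax symmetric monoidal, and the transformations between them are symmetric monoidal. Base change, restriction, limits, localisations, completions and $(-)_0$ preserve such structures, and we use this without comment. On the $\infty$-category $\Ani_A$ of animated $A$-algebras, lax symmetric monoidal functors are the same as functors to $\IE_\infty$-algebras \cite[\S2.4.3]{HA}. If such a functor preserves sifted colimits, it is left Kan extended from polynomial algebras in finitely many variables, and transformations out of it can be defined there.
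\end{enumerate}
\end{numpar}

\section{Gluing along the order of \texorpdfstring{$q$}{q}}\label{sec:glue}

\subsection{The gluing lemma}

An object $M\in\Dd(A[q^{\pm1}])$ is \emph{Habiro-complete} if $\operatorname{RHom}_{\IZ[q]}(\mathcal R,M)=0$, where $\mathcal R$ is obtained from $\IZ[q^{\pm1}]$ by inverting all $q^m-1$. These objects are closed under limits and include all $(q^m-1)$-complete objects. Their tensor product is the completed one. Completion changes an object only by an $\mathcal R$-module, so it does not affect reductions modulo $\Phi_d$.

\begin{numpar}{Strata and edges.}\label{par:strata}
For $M\in\Dd(A[q])$ and $d\geq1$ put
\[
L_dM=M[1/d]^\wedge_{\Phi_d},\qquad M|_d=(L_dM)/\Phi_d=(M/\Phi_d)[1/d].
\]
Thus $L_d$ is the localisation that inverts the same maps as $(-)|_d$, and $L_1$ is $(q-1)$-completion. An \emph{edge} is a pair $(e,s)$, where $e\geq1$ and $s>1$ is a power of a prime $p\nmid e$. We use three standard facts about cyclotomic polynomials.
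\begin{enumerate}[label=(\roman*)]
\item For an edge, $\Phi_{es}$ is a power of $\Phi_e$ modulo $p$, and $p\in(\Phi_e,\Phi_{es})$.
\item $\Phi_d$ is a unit in $\IZ[1/e,\zeta_e]$ unless $d=e$ or $d=es$ for an edge $(e,s)$.
\item $q^m-1$ is a unit in $\IZ[1/d,\zeta_d]$ unless $d\mid m$.
\end{enumerate}
By (i), $(L_eM)/\Phi_{es}$ is $p$-complete. Hence every prime is invertible on $L_{es}L_eM$, that is, this object is rational.
\end{numpar}

\begin{lem}\label{lem:cons}
A map of Habiro-complete objects is an equivalence if it becomes one after $(-)|_d$ for all $d$.
\end{lem}
\begin{proof}
Let $M$ be the cofibre. If $p\mid d$, write $d=es$ with $s$ a power of $p$ and $p\nmid e$. By (i), $M/(\Phi_d,p)$ is a finite extension of copies of $M/(\Phi_e,p)=(M|_e)/p=0$. So $d$ is invertible on $M/\Phi_d$, and $M/\Phi_d=M|_d=0$. Thus $M$ is a Habiro-complete $\mathcal R$-module, hence zero.
\end{proof}

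\begin{numpar}{Gluing data.}
A \emph{gluing datum} consists of an $L_d$-local object $M_d\in\Dd(A[q])$ for every $d\geq1$ and a map $\varphi\colon M_{es}\to L_{es}M_e$ for every edge. There are no further coherences. Using the localisation maps $\mathrm{can}\colon M_e\to L_{es}M_e$, we define
\[
\Gl(M_\bullet)=\eq\Bigl(\mathrm{can},\varphi\colon\prod_{d}M_d\rightrightarrows\prod_{(e,s)}L_{es}M_e\Bigr).
\]
Every $N\in\Dd(A[q])$ has a \emph{tautological} datum, with objects $L_dN$ and maps $L_{es}N\to L_{es}L_eN$.
\end{numpar}

\begin{lem}\label{lem:glue}
The object $M=\Gl(M_\bullet)$ is Habiro-complete, and the projections induce equivalences $L_dM\simeq M_d$. A Habiro-complete object is glued from its tautological datum.
\end{lem}
\begin{proof}
$M$ is a limit of Habiro-complete objects. Reduction modulo $\Phi_d$ commutes with products. By (ii) and $\Phi_e$-completeness, it kills $M_e$ unless $d=e$ or $d=es$ for an edge. It kills the rational object $L_{es}M_e$ unless $d=es$. Therefore
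\[
M/\Phi_d\simeq\eq\Bigl(M_d|_d\times\prod_{es=d}M_e/\Phi_d\rightrightarrows\prod_{es=d}M_e|_d\Bigr).
\]
The two products are finite, and $\mathrm{can}$ identifies them once $d$ is inverted. So $M|_d\simeq M_d|_d$. The last claim now follows from Lemma~\ref{lem:cons}.
\end{proof}

\subsection{Adams twists and truncations}

\begin{numpar}{Gluing maps from Frobenius maps.}\label{par:twist}
Our gluing data will have objects of the form $L_d\psi^{d*}N$. Since $\zeta_d^d=1$, they satisfy
\begin{equation}\label{eq:fibre}
(L_d\psi^{d*}N)|_d\simeq N/(q-1)\otimes_{A,\psi^d}A[1/d,\zeta_d].
\end{equation}
Let $(e,s)$ be an edge. As $\Phi_{es}(q)$ divides $\Phi_s(q^e)$, the functor $\psi^e_*$ takes $L_{es}$-local objects to $L_s$-local ones. So the canonical $\psi^e$-semilinear map $N\to L_{es}L_e\psi^{e*}N$ extends uniquely to $L_sN$. By composition, any $\psi^s$-semilinear map $N'\to L_sN$ gives a linear map
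\[
\varphi\colon L_{es}\psi^{es*}N'\longrightarrow L_{es}L_e\psi^{e*}N.
\]
\end{numpar}

\begin{lem}\label{lem:exact}
Let $N\in\Dd(A[q]/(q^m-1))$, and let $(e,s)$ be an edge with $s$ a power of $p$.
\begin{enumerate}
\item $L_{es}L_eN$ is a direct summand of $N^\wedge_p[1/p]$.
\item If $N$ is a $\IZ$-torsion free module in degree $0$, then $L_eN$ and $L_{es}L_eN$ lie in degree $0$.
\end{enumerate}
\end{lem}
\begin{proof}
In each local factor of $\IZ_p[q]/(q^m-1)$, the element $\Phi_e$ is a unit or is nilpotent modulo $p$. So $N'=(L_eN)^\wedge_p$ is a summand of $N^\wedge_p$. Since $(L_eN)/\Phi_{es}$ is $p$-complete, $L_{es}L_eN\simeq L_{es}(N'[1/p])$. This is a summand of $N'[1/p]$, because $\IQ[q]/(q^m-1)$ is a product of fields. This gives (a) and the second half of (b). For the first half, $N[1/e]$ embeds in $N\otimes\IQ$, so its $\Phi_e$-power torsion is killed by $\Phi_e$. Its derived completion is therefore the classical one.
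\end{proof}

\section{Descent of the \texorpdfstring{$q$}{q}-Hodge complex}\label{sec:descent}

\subsection{\texorpdfstring{$q$}{q}-Hodge filtrations}

\begin{numpar}{The $q$-de Rham complex.}\label{par:qdR}
For a polynomial $A$-algebra $P$, the $q$-de Rham complex $\qOm_{P/A}$ is a functorial $(q-1)$-complete $\IE_\infty$-$A[q]$-algebra with $\qOm_{P/A}/(q-1)\simeq\Omega^*_{P/A}$. It is constructed $p$-adically in \cite[\S16]{BS} and assembled over all primes in \cite[Appendix A]{Hab}. Its $(q-1)$-complete animation is $\qdR_{R/A}$. We use two features of the construction.
\begin{enumerate}[label=(Q\arabic*),leftmargin=3em]
\item The $p$-completion of $\qOm_{P/A}$ is $q$-crystalline cohomology, the limit of the rings $D$ over all $q$-PD thickenings $(D,I)$ of $P^\wedge_p$. Each $D$ is an $A[q]$-algebra with a $\psi^p$-semilinear Frobenius $\phi$ and a map $P\to D/I$. The element $[p]_q$ is a nonzerodivisor in $D$, and $\phi(I)\subseteq[p]_qD$.
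\item The object $\qOm_{A[x]/A}$ is represented, compatibly with reduction modulo $q-1$, by
\[
A[x]\qpow\longrightarrow A[x]\qpow\,\dd x,\qquad x^j\longmapsto[j]_qx^{j-1}\dd x.
\]
After $p$-completion, projection to degree $0$ is evaluation at the thickening $A[x]^\wedge_p\qpow$ with $\phi(x)=x^p$; see \cite[Theorem 16.22]{BS}.
\end{enumerate}
\end{numpar}

\begin{numpar}{Rees modules.}
Filtered modules over $(q-1)^\star A[q]$ are graded modules over $A[\beta,t]$, where $q=1+\beta t$. Put $t_k=[k]_qt$, and extend $\psi^d$ by $\beta\mapsto\beta$ and $t\mapsto t_d$. Then
\[
\beta t_k=q^k-1,\qquad \psi^d(t_k)=t_{dk},\qquad t_k\equiv kt\pmod\beta.
\]
Let $\Ff^{\dR}(R)$ be the Hodge-filtered derived de Rham complex, viewed as a graded $A[t]$-algebra, and put $\Ff^\IQ(R)=L_1(\Ff^{\dR}(R)\otimes_{\IZ[t]}\IQ[\beta,t])$.
\end{numpar}

\begin{defi}\label{def:Q}
An object of $\Qq_A$ is an animated $A$-algebra $R$ with a $(q-1)$-complete graded $A[\beta,t]$-module $\Ff$ such that $t\colon\Ff_{n+1}\to\Ff_n$ is an equivalence for $n<0$, together with:
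\begin{enumerate}
\item an equivalence $\Ff[t^{-1}]\simeq\qdR_{R/A}[t^{\pm1}]$;
\item an equivalence $\Ff/\beta\simeq\Ff^{\dR}(R)$, and a homotopy between its localisation at $t$ and the reduction of (a) modulo $\beta$;
\item an equivalence $L_1(\Ff\otimes\IQ)\simeq\Ff^\IQ(R)$, and a homotopy between its reduction modulo $\beta$ and the rationalisation of (b).
\end{enumerate}
The \emph{$q$-Hodge complex} of $(R,\Ff)$ is $H=L_1(\Ff[\beta^{-1}])_0$.
\end{defi}

By the K\"unneth formula, $\Qq_A$ is a limit of symmetric monoidal $\infty$-categories. Its tensor product is $(R\otimes_AR',L_1(\Ff\otimes_{A[\beta,t]}\Ff'))$. The functor $H$ is symmetric monoidal, since $(-)_0$ identifies graded $A[q][\beta^{\pm1}]$-modules with $A[q]$-modules.

The data (a)--(c) are part of the data of a $q$-Hodge filtration in \cite[Definition 3.2]{Hab}. Forgetting the rest gives a symmetric monoidal functor $\AniH_A\to\Qq_A$ that preserves $R$ and $H$. So it suffices to work with $\Qq_A$.

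\begin{exm}\label{exm:coord}
For $R=A[x]$, let $\Ff$ be the $(q-1)$-completion of
\[
A[\beta,t][x]\longrightarrow A[\beta,t][x]\,\dd x,\qquad x^j\longmapsto t_jx^{j-1}\dd x,
\]
with $x$ of weight $0$ and $\dd x$ of weight $1$. Datum (a) is (Q2), and (b) is the identity. Datum (c) is the identity in degree $0$ and multiplies $x^{j-1}\dd x$ by the unit $j/[j]_q\in1+(q-1)\IQ\qpow$. Tensor powers of this object lift every $A[x_1,\dots,x_r]$ to $\Qq_A$.
\end{exm}

\subsection{The main result}

Let $\Sigma^{-*}\qW_m\dR^*_{-/A}$ be the animation of the graded algebra $\qW_m\Omega^*_{-/A}$ of \ref{par:qW}, with $n$-forms placed in weight $n$ and degree $n$.

\begin{thm}\label{thm:main}
Let $A$ be a torsion free $\Lambda$-ring.
\begin{enumerate}
\item There is a symmetric monoidal functor $\Hh$ from $\Qq_A$ to the Habiro-complete objects of $\Dd(A[q])$, with a symmetric monoidal equivalence $L_1\Hh\simeq H$.
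\item For every $m\geq1$ there is an exhaustive ascending filtration $\fil_\star$ of $\Hh/(q^m-1)$ by $A[q]/(q^m-1)$-modules, zero in negative weights. It is lax symmetric monoidal, compatibly with $\Hh/(q^m-1)$, and there is an equivalence of lax symmetric monoidal functors
\[
\gr_*\bigl(\Hh/(q^m-1)\bigr)\simeq\Sigma^{-*}\qW_m\dR^*_{-/A}.
\]
\end{enumerate}
\end{thm}

We prove (a) in \S\ref{sub:lift} and construct the filtration in \S\ref{sub:fil}. The proof of (b) is completed at the end of \S\ref{sec:poly}.

\subsection{The rational Frobenius and the lift}\label{sub:lift}

\begin{lem}\label{lem:univ}
Let $P$ be a polynomial $A$-algebra and $B$ a graded $\IE_\infty$-$A_\IQ[t]$-algebra. The functor $(-/t)_0$ induces an equivalence of spaces of $\IE_\infty$-algebra maps
\[
\Map_{A[t]}\bigl(\Ff^{\dR}(P),B\bigr)\simeq\Map_A\bigl(P,(B/t)_0\bigr).
\]
\end{lem}
\begin{proof}
We may replace $A$ by $A_\IQ$. Both sides turn tensor products in $P$ into products, so let $P=A[x]$. In characteristic $0$, free $\IE_\infty$-algebras are symmetric algebras. Thus $P$ is free on $x$, and $\Ff^{\dR}(P)$ is free on the complex $[A[t]\,x\xrightarrow{t}A[t]\,\dd x]$. By \ref{par:conv}(b), both sides are the space of points of $(B/t)_0$.
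\end{proof}

\begin{numpar}{The rational Frobenius.}\label{par:frob}
Let $s=p^a>1$. For each thickening in (Q1), consider
\[
P\longrightarrow D/I\xrightarrow{\ \phi\ }D/[p]_q\xrightarrow{\phi^{a-1}}D/\Phi_s.
\]
Since $\qOm_{P/A}/\Phi_s$ is $p$-complete, the limit of these maps is a natural $\psi^s$-semilinear $\IE_\infty$-map $\chi_s\colon P\to\qOm_{P/A}/\Phi_s$. In the complex of (Q2), a class in $\HH^0$ is determined by its projection to degree $0$. So for $P=A[x]$ we have
\begin{equation}\label{eq:chi}
\chi_s(x^j)=x^{sj}.
\end{equation}

Put $B(R)=(L_s\qdR_{R/A})[t^{\pm1}]$, a graded $A[\beta,t]$-algebra. It is rational by \ref{par:strata}, and $(B(P)/t_s)_0=\qOm_{P/A}|_s$. By Lemma~\ref{lem:univ}, $\chi_s$ corresponds to a natural map $\Ff^{\dR}(P)\to\psi^s_*B(P)$, and this extends to all $R$ by \ref{par:conv}(d). The target is a $(q-1)$-complete $\IQ[\beta,t]$-algebra, so we obtain a $\psi^s$-semilinear map $\Ff^\IQ(R)\to B(R)$.

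Now let $(R,\Ff)\in\Qq_A$. As $\beta t=q-1$ is a unit in $\IZ[1/p,\zeta_s]$, we have $L_s\Ff\simeq L_s(\Ff[t^{-1}])\simeq B(R)$. We define
\[
\theta_s\colon\Ff\longrightarrow\Ff^\IQ(R)\longrightarrow B(R)\simeq L_s\Ff.
\]
Inverting $\beta$ and completing gives a $\psi^s$-semilinear map $\theta_s\colon H\to L_sH$.
\end{numpar}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \ref{par:twist}, the maps $\theta_s$ make the Adams twists of $H$ into a gluing datum. Put
\[
\Hh=\Gl\bigl((L_d\psi^{d*}H)_{d\geq1}\bigr).
\]
This functor is lax symmetric monoidal. By Lemma~\ref{lem:glue}, its values are Habiro-complete and $L_1\Hh\simeq H$. By \eqref{eq:fibre}, each $\Hh|_d$ is a base change of $H$, hence symmetric monoidal. So the unit and product maps of $\Hh$ are equivalences by Lemma~\ref{lem:cons}.
\end{proof}

\begin{rem}
Since $\beta$ is invertible on $B(R)$, the map $\theta_s\colon H\to L_sH$ factors through $L_s\qdR_{R/A}$. We may therefore replace the object with $d=1$ by $\qdR_{R/A}$. The same proof then gives a symmetric monoidal Habiro descent of $\qdR_{R/A}$ on all of $\Qq_A$. In \cite[\S3.7]{Hab}, the $q$-de Rham complex is descended only in the smooth case.
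\end{rem}

\subsection{The filtration modulo \texorpdfstring{$q^m-1$}{q\^{}m-1}}\label{sub:fil}

Call a graded object $M$ \emph{connective} if $M_n\in\Dd^{\leq n}$ for all $n$. Connective objects are closed under tensor products. So the connective cover, given by $\tau^{\leq n}$ in weight $n$, is also a right adjoint on $\IE_\infty$-algebras.

\begin{numpar}{The filtration near $q=1$.}\label{par:C}
For $k\geq1$ put
\[
X^{(k)}=\Ff/t_k,\qquad Y^{(k)}=X^{(k)}[t^{-1}]\simeq(\qdR_{R/A}/[k]_q)[t^{\pm1}].
\]
We view both as ascending filtrations, that is, as graded modules over the connective ring $A[q,\beta]/(q^k-1)$. The functor $Y^{(k)}$ depends only on $R$. Let $Z^{(k)}$ be the animation of its connective cover on polynomial algebras, and define
\[
C^{(k)}=X^{(k)}\times_{Y^{(k)}}Z^{(k)}.
\]
There are maps $C^{(k)}\to X^{(k)}\to H/(q^k-1)$, where the target has the constant filtration.
\end{numpar}

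\begin{lem}\label{lem:exh}
We have $C^{(k)}_n=0$ for $n<0$, and $\colim_nC^{(k)}_n\to H/(q^k-1)$ is an equivalence modulo $q-1$.
\end{lem}
\begin{proof}
For $n<0$ we have $X_n^{(k)}\simeq Y_n^{(k)}$, so $C_n^{(k)}\simeq Z_n^{(k)}$. This vanishes because $\qOm_{P/A}/[k]_q\in\Dd^{\geq0}$, as it is $(q-1)$-complete with reduction $\Omega^*_{P/A}/k$. The transition maps of $Y^{(k)}$ and $Z^{(k)}$ are multiples of $q-1$, so their colimits vanish modulo $q-1$. The colimit of $X^{(k)}$ has completion $H/(q^k-1)$ by the definition of $H$.
\end{proof}

Let $s=p^a>1$. Since $t$ is invertible on $L_s\Ff$, we have $L_sX^{(sk)}\simeq L_sY^{(sk)}$, and hence $L_sC^{(sk)}\simeq L_sZ^{(sk)}$. The rational Frobenius reduces to a $\psi^s$-semilinear map
\[
X^{(k)}\longrightarrow\Ff^\IQ/t_k\longrightarrow L_sY^{(sk)}.
\]
The second arrow is a transformation of functors on $\Ani_A$.

\begin{lem}\label{lem:lift}
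This second arrow lifts uniquely to a transformation $\Ff^\IQ/t_k\to L_sZ^{(sk)}$.
\end{lem}
\begin{proof}
As $[k]_q$ is a unit in $\IQ\qpow$, the source is $(\Ff^{\dR}/t)\otimes\IQ[\beta]$. It preserves sifted colimits, so we may restrict to polynomial algebras $P$. There its weight $n$ part is $\bigoplus_{i\leq n}\Sigma^{-i}\Omega^i_{P/A}\otimes\IQ$, so it is connective. It remains to see that $L_sZ^{(sk)}_n\to L_sY^{(sk)}_n$ has cofibre in $\Dd^{>n}$.

This cofibre is $L_sN$, where $N=\tau^{>n}(\qOm_{P/A}/[sk]_q)$. The object $N$ is $(q-1)$-complete. It is also complete at the integer $sk\in(q-1,[sk]_q)$, so $N^\wedge_p$ is a summand of $N$. By Lemma~\ref{lem:exact}(a) for the edge $(1,s)$, the object $L_sN$ is a summand of $N[1/p]\in\Dd^{>n}$.
\end{proof}

\begin{numpar}{The global filtration.}
By construction, the composite
\begin{equation}\label{eq:theta}
C^{(k)}\longrightarrow X^{(k)}\longrightarrow\Ff^\IQ/t_k\longrightarrow L_sZ^{(sk)}\xleftarrow{\ \simeq\ }L_sC^{(sk)}
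\end{equation}
lies over $\theta_s\colon H/(q^k-1)\to L_sH/(q^{sk}-1)$. Fix $m$. By \ref{par:strata}(iii), the terms of the equaliser defining $\Hh/(q^m-1)$ vanish unless $d\mid m$, respectively $es\mid m$. The remaining objects are $L_d\psi^{d*}(H/(q^{m/d}-1))$. Applying \ref{par:twist} to \eqref{eq:theta}, and using the zero object for $d\nmid m$, we obtain a filtered $A[q]/(q^m-1)$-module
\[
\fil_\star=\Gl\bigl((L_d\psi^{d*}C^{(m/d)})_{d\mid m}\bigr)\longrightarrow\Hh/(q^m-1).
\]
\end{numpar}

\begin{prop}\label{prop:fil}
This filtration is exhaustive and zero in negative weights. As a lax symmetric monoidal functor, its associated graded is pulled back from a functor $E_m$ on $\Ani_A$ that preserves sifted colimits.
\end{prop}
\begin{proof}
All $A[q]/(q^m-1)$-modules are Habiro-complete, so by Lemma~\ref{lem:cons} their colimits can be tested after $(-)|_d$. By Lemma~\ref{lem:glue} and \eqref{eq:fibre},
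\begin{equation}\label{eq:filfibre}
\fil_\star|_d\simeq C^{(m/d)}/(q-1)\otimes_{A,\psi^d}A[1/d,\zeta_d]\qquad\text{for }d\mid m.
\end{equation}
So the first claim follows from Lemma~\ref{lem:exh}.

The module $\Ff$ enters $C^{(k)}$ and \eqref{eq:theta} only through the diagram
\[
\qdR_{R/A}[t^{\pm1}]\longleftarrow\Ff\longrightarrow\Ff^\IQ(R).
\]
Definition~\ref{def:Q} identifies its reduction modulo $\beta$, naturally and symmetric monoidally, with
\[
\Ff^{\dR}(R)[t^{-1}]\longleftarrow\Ff^{\dR}(R)\longrightarrow\Ff^{\dR}(R)\otimes\IQ.
\]
Thus $C^{(k)}/\beta$ is pulled back from the functor
\[
\overline C^{(k)}=(\Ff^{\dR}/kt)\times_{\Ff^{\dR}[t^{-1}]/k}(Z^{(k)}/\beta)
\]
on $\Ani_A$, and each arrow in \eqref{eq:theta} is likewise pulled back modulo $\beta$. The map $L_s\overline C^{(sk)}\to L_sZ^{(sk)}/\beta$ is an equivalence for every $R$, because $L_s$ kills the other two corners, on which $q=1$. So we can define $E_m=\Gl((L_d\psi^{d*}\overline C^{(m/d)})_{d\mid m})$ on all of $\Ani_A$, and its pullback is $\fil_\star/\beta$.

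The three corners of $\overline C^{(k)}$ preserve sifted colimits. By the analogue of \eqref{eq:filfibre}, so does $E_m$.
\end{proof}

\begin{numpar}{Ghost coordinates.}\label{par:ghost}
For $d\mid m$, the projections $\overline C^{(m/d)}\to\Ff^{\dR}/\frac md t\to\Ff^{\dR}/t$ give a natural map of graded $\IE_\infty$-algebras
\[
w_d\colon E_m\longrightarrow L_d\psi^{d*}(\Ff^{\dR}/t)\simeq(\Ff^{\dR}/t)\otimes_{A,\psi^d}A[1/d,\zeta_d].
\]
For polynomial $P$, the weight $n$ part of $\Ff^{\dR}(P)/t$ is $\Sigma^{-n}\Omega^n_{P/A}$. So the $w_d$ induce a natural map of graded $A[q]$-algebras
\[
w\colon\bigoplus_n\HH^n\bigl(E_m(P)_n\bigr)\longrightarrow G:=\prod_{d\mid m}\Omega^*_{P/A}\otimes_{A,\psi^d}A_\IQ[\zeta_d].
\]
\end{numpar}

\section{The graded pieces for polynomial rings}\label{sec:poly}

Fix $m$ and $P=A[x_1,\dots,x_r]$, lifted to $\Qq_A$ as in Example~\ref{exm:coord}. We show that $E_m(P)$ and $\qW_m\Omega^*_{P/A}$ embed in $G$ with the same image.

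\subsection{A Koszul complex and a lattice}

\begin{numpar}{The Koszul complex.}
For $\alpha\in\IZ_{\geq0}^r$, let $N_\alpha$ be the exterior algebra over $\IZ$ on symbols $\varepsilon_i$, one for each $i$ with $\alpha_i>0$. We regard $\alpha$ also as the element $\sum_i\alpha_i\varepsilon_i$ of $N_\alpha$. Put
\[
K=\bigoplus_\alpha K_\alpha,\qquad K_\alpha=A[q]\,x^\alpha\otimes N_\alpha\quad\text{with differential}\quad\sum_i(q^{\alpha_i}-1)\varepsilon_i\wedge-.
\]
Setting $\varepsilon_i=\beta^{-1}\dd x_i/x_i$ in Example~\ref{exm:coord} gives $H\simeq L_1K$. There are semilinear chain maps $\psi^d\colon K\to K$, given by $x^\alpha\lambda\mapsto x^{d\alpha}\lambda$ for $\lambda\in N_\alpha$. They identify $\psi^{d*}K$ with $\bigoplus_{d\mid\alpha}K_\alpha$. If $d\nmid\alpha$, then $K_\alpha|_d$ is acyclic by \ref{par:strata}(iii). Hence
\begin{equation}\label{eq:twistK}
L_d\psi^{d*}H\simeq L_d\psi^{d*}K\simeq L_dK.
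\end{equation}
\end{numpar}

\begin{numpar}{The lattice.}\label{par:lattice}
For a given $\alpha$, write
\[
g=\gcd(m,\alpha_1,\dots,\alpha_r),\qquad h=m/g,\qquad\kappa=\alpha/g.
\]
The entries of $\kappa$ generate the unit ideal of $\IZ/h$. In differential forms we read $\varepsilon_i$ as $\dd x_i/x_i$. Let $G_\alpha\subseteq G$ be the sum over $d\mid g$ of the submodules $A_\IQ[\zeta_d]\,x^{\alpha/d}\otimes N_\alpha$ of the $d$th factor. Then $G=\bigoplus_\alpha G_\alpha$, and $G_\alpha\cong A_\IQ[q]/(q^g-1)\otimes N_\alpha$ by the Chinese remainder theorem. Define $\Gamma=\bigoplus_\alpha\Gamma_\alpha$, where
\[
\Gamma_\alpha=A[q]/(q^g-1)\otimes(hN_\alpha+\kappa\wedge N_\alpha)\subseteq G_\alpha.
\]
\end{numpar}

\begin{lem}\label{lem:koszul}
Reduction of cocycles modulo $q^g-1$ gives an isomorphism $\HH^*(K_\alpha/(q^m-1))\cong\Gamma_\alpha$. In particular, this cohomology is free over $A[q]/(q^g-1)$ in each degree.
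\end{lem}
\begin{proof}
The map is defined because the differential vanishes modulo $q^g-1$. The case $\alpha=0$ is clear. Otherwise let $c=\gcd(\alpha_1,\dots,\alpha_r)$. The elements $q^{\alpha_i}-1$ generate the ideal $(q^c-1)$ of $\IZ[q]$. So the differential is $(q^c-1)u\wedge-$ for the unimodular vector $u=\sum_i[\alpha_i/c]_{q^c}\varepsilon_i$. A complement of $u$ gives a splitting $\IZ[q]\otimes N_\alpha=U\oplus u\wedge U$ with $U$ projective.

In $S=A[q]/(q^m-1)$, the element $q^c-1$ generates the same ideal as $q^g-1$, and its annihilator is $[h]_{q^g}S$. The cohomology is therefore
\[
\bigl([h]_{q^g}S\otimes_{\IZ[q]}U\bigr)\oplus\bigl(A[q]/(q^g-1)\otimes_{\IZ[q]}u\wedge U\bigr).
\]
Here $[h]_{q^g}S$ is free over $A[q]/(q^g-1)$ on $[h]_{q^g}$, which reduces to the nonzerodivisor $h$. Also $u$ reduces to $\alpha/c$. So the map is injective, and its image is spanned by $hN_\alpha+(\alpha/c)\wedge N_\alpha$. This group equals $hN_\alpha+\kappa\wedge N_\alpha$, since $c/g$ is prime to $h$.
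\end{proof}

\subsection{The lift in coordinates}

\begin{lem}\label{lem:coord}
Under \eqref{eq:twistK}, the gluing datum of $\Hh$ is equivalent to the tautological datum of $K$. In particular, $\Hh/(q^m-1)\simeq K/(q^m-1)$.
\end{lem}
\begin{proof}
We need one homotopy for each edge. By \ref{par:twist} and the relation $\psi^e\psi^s=\psi^{es}$, it is enough to show that
\[
K\to H\xrightarrow{\theta_s}L_sH\qquad\text{and}\qquad K\xrightarrow{\psi^s}K\to L_sH
\]
are homotopic as semilinear maps. Since $\theta_s$ is symmetric monoidal, we may assume $r=1$ and then treat each summand $K_j$ separately. On $K_0=A[q]$, both maps send $1$ to $1$.

For $j\geq1$ we have $K_j=[A[q]\xrightarrow{q^j-1}A[q]]$. By \ref{par:conv}(b), a semilinear map $K_j\to L_sH$ is determined up to homotopy by the image of $x^j$ in
\[
\HH^0\bigl(L_sH/(q^{sj}-1)\bigr)=\HH^0(H|_s).
\]
The equality holds because $L_sH$ is rational and $\Phi_s$-complete. The class of $x^j$ in $\HH^0(H/(q-1))$ comes from $(\Ff/t)_0=P$, on which $\theta_s$ is $\chi_s$ by construction. By \eqref{eq:chi}, both maps give $x^{sj}$.
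\end{proof}

\begin{prop}\label{prop:E}
The object $E_m(P)_n$ is concentrated in degree $n$, and $w$ is injective with image~$\Gamma$.
\end{prop}
\begin{proof}
\emph{Step 1: $C^{(k)}_n\simeq\tau^{\leq n}(H/(q^k-1))$.} We omit the superscript $(k)$. By Example~\ref{exm:coord}, $(\Ff/t)_j=\bigoplus_{i\leq j}\Sigma^{-i}\Omega^i_{P/A}$. Hence $Q_n=\cofib(\Ff_n\to\qOm_{P/A})$ lies in $\Dd^{\leq n-1}$, and so does
\[
\cofib(C_n\to Z_n)\simeq\cofib(X_n\to Y_n)\simeq\cofib(t_k\colon Q_{n+1}\to Q_n).
\]
Thus $C_n\in\Dd^{\leq n}$. On the other hand, $\cofib(C_n\to X_n)\simeq\tau^{>n}Y_n$, and
\[
\cofib(X_{j-1}\to X_j)\simeq\cofib\bigl(k\colon\Omega^{\geq j+1}_{P/A}\to\Omega^{\geq j}_{P/A}\bigr)
\]
lies in $\Dd^{\geq j}$ and vanishes for $j>r$. So $X_j\simeq H/(q^k-1)$ for $j\geq r$, and $C_n\to H/(q^k-1)$ has cofibre in $\Dd^{>n}$, as required.

\emph{Step 2: $\fil_n\simeq\tau^{\leq n}\overline K$, where $\overline K=K/(q^m-1)$.} By Lemma~\ref{lem:koszul}, the cohomology of each $K/(q^k-1)$ is a sum of modules $A[q]/(q^g-1)$. These are $\IZ$-torsion free, and $\psi^{d*}$ takes them to $A[q]/(q^{dg}-1)$. By Lemma~\ref{lem:exact}(b), the functors $L_d\psi^{d*}$, $L_d$ and $L_{es}L_e$ therefore commute with truncations of $K/(q^k-1)$. With Step~1, \eqref{eq:fibre} and \eqref{eq:twistK}, this gives equivalences over $L_d\overline K$:
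\[
L_d\psi^{d*}C^{(m/d)}_n\simeq L_d\psi^{d*}\tau^{\leq n}\bigl(K/(q^{m/d}-1)\bigr)\simeq\tau^{\leq n}L_d\overline K\simeq L_d\tau^{\leq n}\overline K.
\]
So the datum defining $\fil_n$ has the same objects as the tautological datum of $\tau^{\leq n}\overline K$. By Lemma~\ref{lem:coord}, the gluing maps of both are lifts of $L_{es}\tau^{\leq n}\overline K\to L_{es}L_e\overline K$ to $\tau^{\leq n}L_{es}L_e\overline K$. Such lifts are unique, because the source lies in $\Dd^{\leq n}$. Lemma~\ref{lem:glue} now gives the claim.

\emph{Step 3: the map $w$.} By Step~2, $E_m(P)_n\simeq\Sigma^{-n}\HH^n(\overline K)$. The map $w_d$ is the associated graded of $\fil_\star\to L_d\psi^{d*}(\Ff/t)$, whose target is the truncation filtration of $(\psi^{d*}K)|_d$. So $w_d$ is the map on cohomology induced by $\overline K\to K|_d\simeq(\psi^{d*}K)|_d$. It kills the summands with $d\nmid\alpha$, and on the others it sends $q\mapsto\zeta_d$ and $x^\alpha\lambda\mapsto x^{\alpha/d}\lambda$. Hence $w$ is the sum of the maps of Lemma~\ref{lem:koszul}.
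\end{proof}

\subsection{\texorpdfstring{$q$}{q}-de Rham--Witt forms}

\begin{numpar}{Generators and relations.}\label{par:qW}
We recall the structure that $\qW_m\Omega^*=\qW_m\Omega^*_{P/A}$ has by its construction in \cite[\S\S2--3]{qW}; see in particular Propositions 3.12 and 3.17 there. All of it is natural in $P$. Let $\IW_m$ denote big Witt vectors for the set of divisors of $m$, with Teichm\"uller map $\tau_m$.
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item $\qW_m\Omega^*$ is a strictly commutative differential graded $A[q]/(q^m-1)$-algebra. As such it is generated by the image of a ring map from $\IW_m(P)$, which sends $\IW_m(A)$ into the image of $A[q]$.
\item For $m=hg$ there are graded $A[q]$-linear maps $F_h\colon\qW_m\Omega^*\to\qW_g\Omega^*$ and $V_h\colon\qW_g\Omega^*\to\qW_m\Omega^*$, extending the Frobenius and Verschiebung of Witt vectors. They are transitive in $h$, the map $F_h$ is a ring map, and
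\begin{gather*}
F_hV_h=h,\qquad V_hF_h=[h]_{q^g},\qquad \dd F_h=hF_h\dd,\qquad V_h\dd=h\,\dd V_h,\\
V_h(\omega F_h\eta)=V_h(\omega)\eta,\qquad F_h\dd\tau_m(y)=\tau_g(y)^{h-1}\dd\tau_g(y).
\end{gather*}
\item There is a map of differential graded $A[q]$-algebras $\gh_1\colon\qW_m\Omega^*\to\Omega^*_{P/A}\otimes_{A,\psi^m}A[\zeta_m]$ with $\tau_m(y)\mapsto y\otimes1$.
\end{enumerate}
Put $w'_d=\gh_1F_{m/d}$ for $d\mid m$. These maps form a natural map of graded $A[q]$-algebras $w'\colon\qW_m\Omega^*\to G$, and they satisfy $w_d'\dd=\frac dm\,\dd w_d'$.
\end{numpar}

\begin{prop}\label{prop:W}
The map $w'$ is injective with image $\Gamma$.
\end{prop}
\begin{proof}
\emph{Step 1: generators.} For $d\mid\alpha$ and $\lambda\in N_\alpha$, let $\sigma_d(\alpha,\lambda)\in\qW_d\Omega^*$ be obtained from the form $x^{\alpha/d}\lambda$ by substituting $\tau_d(x_i)$ for $x_i$. By (W2), $F_{d/e}\sigma_d(\alpha,\lambda)=\sigma_e(\alpha,\lambda)$ for $e\mid d$.

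The images of $V_h$ and $\dd V_h$, for all divisors $h>1$ of $m$, span a differential ideal of $\qW_m\Omega^*$, by (W2) and the Leibniz rule. Modulo Verschiebungen, $\IW_m(P)$ is $P$, so it is additively generated by the elements $\tau_m(a)\tau_m(x^\alpha)$ with $a\in A$. By (W1), the quotient of $\qW_m\Omega^*$ by this ideal is therefore spanned over $A[q]$ by the forms $\sigma_m(\alpha,\lambda)$. By induction on $m$, using $V_h\dd=h\,\dd V_h$, the whole of $\qW_m\Omega^*$ is spanned by the forms $V_{m/d}\sigma_d(\alpha,\lambda)$ and their differentials.

With $g$, $h$, $\kappa$ as in \ref{par:lattice}, we have $V_{m/d}\sigma_d=V_hV_{g/d}F_{g/d}\sigma_g=[g/d]_{q^d}V_h\sigma_g$. So only $d=g$ is needed. Put $v(\lambda)=V_h\sigma_g(\alpha,\lambda)$, and let $T_\alpha$ be the group of all $v(\lambda)+\dd v(\mu)$ with $\lambda,\mu\in N_\alpha$. It is killed by $q^g-1$, and we have obtained a surjection
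\begin{equation}\label{eq:surj}
\bigoplus_\alpha A[q]/(q^g-1)\otimes T_\alpha\longrightarrow\qW_m\Omega^*.
\end{equation}

\emph{Step 2: their images.} If $d\nmid g$, then $q^g-1$ is a unit in $\IQ[\zeta_d]$, so $w'_d$ kills $T_\alpha$. If $d\mid g$, then $w'_dv(\lambda)=hx^{\alpha/d}\lambda$. Hence $w'_d\dd v(\mu)=\frac dm\,h\,x^{\alpha/d}\,\frac\alpha d\wedge\mu=x^{\alpha/d}\kappa\wedge\mu$. In $G_\alpha$ this reads
\[
w'\bigl(v(\lambda)+\dd v(\mu)\bigr)=h\lambda+\kappa\wedge\mu.
\]

\emph{Step 3: injectivity.} The relation $V_h\dd=h\,\dd V_h$ gives $v(\kappa\wedge\nu)=h\,\dd v(\nu)$, and so $\dd v(\kappa\wedge\nu)=0$. Suppose $h\lambda+\kappa\wedge\mu=0$. As $\kappa$ is unimodular modulo $h$, the complex $(N_\alpha/h,\kappa\wedge-)$ is exact. So $\mu=h\mu'+\kappa\wedge\nu$ for some $\mu',\nu$, and then $\lambda=-\kappa\wedge\mu'$. It follows that
\[
\dd v(\mu)=h\,\dd v(\mu')=v(\kappa\wedge\mu')=-v(\lambda).
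\]
Thus $w'$ maps $T_\alpha$ isomorphically onto $hN_\alpha+\kappa\wedge N_\alpha$. The composite of the surjection \eqref{eq:surj} with $w'$ is therefore an isomorphism onto $\Gamma$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:fil}, it remains to identify $E_m$ with $\Sigma^{-*}\qW_m\dR^*_{-/A}$ as functors to graded $\IE_\infty$-algebras over $A[q]/(q^m-1)$. Both preserve sifted colimits, so we may restrict to polynomial algebras. There both have their weight $n$ part in degree $n$, by Proposition~\ref{prop:E}. Graded $\IE_\infty$-algebras with this property form the ordinary category of graded-commutative algebras, so no higher coherences arise.

The maps $w$ and $w'$ are algebra maps to $G$, natural in $P$ and defined without coordinates. By Propositions~\ref{prop:E} and~\ref{prop:W}, they are injective with the same image. Hence $(w')^{-1}w$ is the required natural isomorphism.
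\end{proof}

Restricting along $\AniH_A\to\Qq_A$ gives Theorem~\ref{thm:intro}.

\end{document}
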